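# A constant-factor strategyproof mechanism for two capacitated facilities

Claude

*Autonomous unpublished manuscript*

## Abstract

Aziz, Chan, Lee, Li and Walsh (AAAI 2020) proposed a mechanism that locates two facilities of arbitrary capacities on a line. For $n$ agents, it has approximation ratio $3n/2$ for total cost and $4$ for maximum cost. We replace $3n/2$ by an absolute constant: we give a randomized mechanism that is strategyproof in expectation and $18$-approximate for total cost, for all capacities and in every metric space.

We also show that the mechanism of Aziz et al. is not strategyproof. We give a deterministic replacement for the capacities not covered by later work. Its total-cost ratio is optimal among deterministic mechanisms that treat co-located agents equally, except possibly in one boundary case. Finally, we obtain randomized ratios $n/2$ for total cost and $2$ for maximum cost on the line, for any number of facilities with arbitrary capacities.

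## 1. Introduction

### Model

We use the model of [1], in a metric space $(X,d)$. There are $n\ge2$ agents with private locations $x_1,\dots,x_n$. There are $m$ facilities with positive integer capacities $c_1\ge\dots\ge c_m$, whose sum is at least $n$.

Given the reported locations, a mechanism places the facilities and assigns each agent to one of them, respecting the capacities. Facilities may share a location. An agent's cost is the distance from her true location to her **assigned** facility. There are no payments.

A mechanism is *strategyproof* if no agent can lower her expected cost by misreporting, whatever the others report. It has *ratio* $\rho$ for total cost if its expected total cost is always at most $\rho$ times the optimum under the same capacities. The ratio for maximum cost is defined in the same way.

### Previous results

The following results are for deterministic mechanisms on the line.

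* **Two facilities, arbitrary capacities.** Theorems 10–12 of [1] state that the Extended Endpoint Mechanism (EEM) is strategyproof, with ratios $3n/2$ for total cost and $4$ for maximum cost.
* **Two large facilities.** Extending results of [1] and Walsh [2], Auricchio, Wang and Zhang [3] treat $\lfloor n/2\rfloor\le c_2\le c_1\le n-1$. They obtain ratios $\max\{n-c_1,\ c_1/(n-c_1)\}-1$ and $2$. The first ratio is always at least of order $\sqrt n$, and equals $n/2-1$ when $c_1=c_2=n/2$. They also prove a total-cost lower bound of $n-c_1-1$ for deterministic anonymous mechanisms.
* **More facilities.** For identical capacities summing to exactly $n$, [3] obtains a total-cost ratio linear in $n$ and maximum-cost ratio $2$. Bounds for three facilities are the main open question of [1].

Without capacities, the randomized Proportional Mechanism of Lu, Sun, Wang and Zhu [4] has total-cost ratio $4$ for two facilities in any metric space. Ma and Peng [5] recently obtained $11/3$ in Ptolemaic spaces. These mechanisms let every agent use her nearest facility, which capacities do not allow. To my knowledge, no constant ratio was known with capacities, even on the line with $c_1=c_2=n/2$.

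### New results

**Theorem 1 (main result).** For two facilities with arbitrary capacities in any metric space, there is a randomized strategyproof mechanism with total-cost ratio at most $18$. It is anonymous, runs in polynomial time, and places facilities only at reported locations.

Section 5 shows that EEM can be manipulated. The results above therefore leave the range $c_2<\lfloor n/2\rfloor$, that is, $n\ge 2c_2+2$, without a valid deterministic guarantee. The next theorem covers this range. A deterministic mechanism *treats equals equally* if truthful agents at the same location always have the same cost.

**Theorem 2.** For two facilities on the line with $n\ge2c_2+2$, there is a deterministic strategyproof mechanism that treats equals equally and has the following guarantees.

* Its total-cost ratio is at most $c_2+1$ if $n\ge 2c_2+3$, and at most $n-1$ if $n=2c_2+2$.
* Its maximum-cost ratio is at most $4$, and at most $2$ if $c_1\ge n-1$.

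For $n\ge2c_2+2$, no deterministic mechanism that treats equals equally has total-cost ratio below $c_2+1$.

Note that $c_2+1<n/2$ when $n\ge2c_2+3$. The lower bound also shows that no deterministic mechanism treating equals equally can match Theorem 1.

**Theorem 3.** For any number of facilities with arbitrary capacities in $(\mathbb R^r,\ell_1)$, there is a randomized strategyproof mechanism with total-cost ratio at most $n/2$ and maximum-cost ratio at most $2r$. On the line, the ratios are $n/2$ and $2$.

### Ideas and credit

Theorem 1 builds on the Proportional Mechanism [4]. That mechanism picks one agent uniformly at random, and a second with probability proportional to her distance from the first.

With capacities, each facility must serve some minimum number $k$ of agents. Choosing an outlier then forces $k-1$ others to travel to her, and those agents may lie to prevent it. We cap every selection probability at $1/k$, in the manner of probability-proportional-to-size survey sampling. The cap limits the damage an outlier can cause. It also limits the gain from a lie of size $\delta$ to $\delta/n$, which is exactly what the liar loses through the chance of being chosen first. Using an imposed assignment to penalize lies goes back to [6, 7].

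Theorem 2 combines the reflection device of [1, 3] with the "twice the distance on the other side" rule of a dictatorial mechanism in [4]. Theorem 3 is a short adaptation of the Equal Cost mechanism, which Fotakis and Tzamos [8] designed for uncapacitated facilities on the line.

## 2. The Capped Proportional Mechanism

Let $m=2$. We may replace each $c_j$ by $\min\{c_j,n-1\}$ without changing the optimum. Indeed, if one facility serves everyone, the other can be placed at the same point and take one agent. Set
$$c=c_2,\qquad k=n-c_1,\qquad\text{so that}\qquad 1\le k\le c\le n-k .$$
Given two sites, one can serve $t$ agents and the other $n-t$ exactly when $t$ belongs to
$$\Lambda=\{k,\dots,c\}\cup\{n-c,\dots,n-k\}.$$
The least element of $\Lambda$ is $k$ and the greatest is $n-k$.

### Rounding demand to a feasible load

Call an integer $s$ *promoted* if $c<s<n-c$ and
$$2hs<c(s-c),\qquad\text{where } h=n-c-s. \tag{1}$$
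For $1\le s\le n-1$, define
$$T(s)=\begin{cases}k&\text{if } s<k,\\ n-c&\text{if } s\text{ is promoted},\\ \max\{t\in\Lambda:t\le s\}&\text{otherwise.}\end{cases}$$
Thus $T(s)\in\Lambda$, and $T(s)=s$ when $s\in\Lambda$.

**Lemma 4.**

(a) If $T(s)>s$, then $T(s+1)\ge s+1$.

(b) If $s$ is promoted, then $2h<\min\{c,s-c\}$.

(c) If $T(s)>s$, then $f(s):=\dfrac{T(s)-s}{n-1-s}$ satisfies
$$f(s)\cdot\min\{1/k,\,2/s\}\le \frac1{n-1}.$$

*Proof.* (a) This is clear if $s<k$. Condition (1) says $2h/c+c/s<1$, and the left side decreases with $s$. So if $s$ is promoted, either $s+1$ is promoted or $s+1=n-c\in\Lambda$.

(b) By (1), $2h<c(s-c)/s\le\min\{c,s-c\}$.

(c) If $s<k$, then $f(s)=(k-s)/(n-1-s)\le k/(n-1)$, since $k\le n-1$. If $s$ is promoted, then $n-1-s=h+c-1\ge c$, so
$$(n-1)f(s)=h\Big(1+\frac{s}{n-1-s}\Big)\le\frac{h(s+c)}{c}<\frac{s^2-c^2}{2s}<\frac s2.\qquad\square$$

### The mechanism

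**Step 1.** Choose an agent $p$ uniformly at random. Put $d_j=d(x_j,x_p)$, and let $N$ be the number of agents with $d_j>0$.

**Step 2.** Draw $q\in\{1,\dots,n\}\cup\{\varnothing\}$ from the following distribution $\pi$.

* If $N>k$, let $\pi_j=\min\{\lambda d_j,1/k\}$, where $\lambda>0$ is the unique number for which these sum to $1$. Let $\pi_\varnothing=0$.
* If $N\le k$, let $\pi_j=1/k$ when $d_j>0$ and $\pi_j=0$ otherwise. Let $\pi_\varnothing=1-N/k$, and set $\lambda=\infty$.

If $q=\varnothing$, place both facilities at $x_p$, choose a feasible assignment uniformly at random, and stop.

**Step 3.** Say that $j$ *supports* $q$ if $d(x_j,x_q)<d_j$. In particular, $q$ is a supporter and $p$ is not. Let $s=s_q$ be the number of supporters. Provisionally send the supporters to $x_q$ and everyone else to $x_p$.

* If $T(s)<s$, move a uniformly random set of $s-T(s)$ supporters other than $q$ to $x_p$.
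* If $T(s)>s$, move a uniformly random set of $T(s)-s$ non-supporters other than $p$ to $x_q$.

These moves are possible because $1\le T(s)\le n-1$. Since $T(s)\in\Lambda$, the facilities can be placed at $x_p$ and $x_q$ so that both capacities are respected.

The mechanism is anonymous, and $\lambda$ can be computed by sorting the $d_j$. We use three properties of $\pi$.

* **(P1)** Increasing one $d_j$ cannot increase $\lambda$ or $\pi_\varnothing$.
* **(P2)** If $d_j\le d_q$, then $\pi_j\le\pi_q$ and $\pi_qd_j\le\pi_jd_q$.
* **(P3)** If $d_q>0$, then $\pi_q\le\min\{1/k,\,2/s_q\}$.

The first two follow directly from the definition. For (P3), a supporter $j$ satisfies $d_q\le d_j+d(x_j,x_q)<2d_j$. Hence $\pi_j\ge\pi_q/2$, and summing over supporters gives $s_q\pi_q/2\le1$.

## 3. Strategyproofness

**Lemma 5.** Conditional on $p$ and $q$, an agent $i\notin\{p,q\}$ cannot gain by misreporting.

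*Proof.* This is clear if $q=\varnothing$. Otherwise, her report matters only through whether she is a supporter. Let $s\ge1$ be the number of other supporters.

If $T(s)\le s$, then as a non-supporter she is sent to $x_q$ with probability $0$. If $T(s)>s$, then by Lemma 4(a), as a supporter she is sent to $x_q$ with probability $1$. In both cases, supporting weakly increases her probability of being sent to $x_q$. A truthful agent supports exactly when she strictly prefers $x_q$, so truthful reporting is optimal. $\square$

Fix an agent $i$ with true location $x$, a misreport $x'$, and the other agents' reports. Let $\delta=d(x,x')$. Primes denote quantities computed after the misreport.

Conditional on $p=i$, the misreport raises her cost from $0$ to $\delta$. Since $p$ is uniform, strategyproofness follows from the next lemma.

**Lemma 6.** Conditional on any $p\ne i$, the misreport lowers her expected cost by at most $\delta/(n-1)$.

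*Proof.* Put $a=d(x,x_p)$ and $a'=d(x',x_p)\le a+\delta$. Let
$$Q=\{q\ne i:d_q>0\}\cup\{\varnothing\}.$$
For $q\in Q$, let $u_q$ be her truthful expected cost when Step 2 returns $q$, and let $\Delta_q=\pi_q-\pi'_q$. If Step 2 returns $i$, she pays $0$ when truthful and $\delta$ after the misreport. By Lemma 5, her gain $G$ satisfies
$$G\le\sum_{q\in Q}\Delta_qu_q-\pi_i'\delta. \tag{2}$$

If $a'\le a$, then every $\Delta_q\le0$ by (P1), so $G\le0$.

Suppose $a'>a$. Then $\lambda'\le\lambda$ and every $\Delta_q\ge0$. If $\lambda'=\infty$, only $\Delta_\varnothing$ can be positive, and only when $a=0$. Since $u_\varnothing=a$, we again get $G\le0$. So assume $\lambda'<\infty$.

Let $\Delta=\sum_{q\in Q}\Delta_q=\pi_i'-\pi_i$. We have
$$\pi_i\ge\min\{\lambda'a,1/k\}\ge (a/a')\,\pi_i',$$
and hence $\Delta\le\pi_i'\delta/a'$. Since $a<a'$ and $\pi_i'\le\lambda'a'$, this gives
$$\Delta a\le\pi_i'\delta\qquad\text{and}\qquad\Delta\le\lambda'\delta. \tag{3}$$

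We claim that whenever $\Delta_q>0$,
$$u_q\le a+\frac1{(n-1)\lambda'}. \tag{4}$$
For $q=\varnothing$ this is clear. Otherwise, let $s=s_q$ in the truthful profile. If $i$ supports $q$, or if $T(s)\le s$, then $u_q\le a$.

In the remaining case, $i$ is a non-supporter who is moved with probability $f(s)$. By the triangle inequality, $u_q\le a+f(s)d_q$. Since $\pi_q'<\pi_q\le1/k$, we have $\pi_q'=\lambda'd_q$. The $s$ supporters are all different from $i$, so they remain supporters after her misreport. Applying (P3) to the misreported profile gives
$$\lambda'd_q\le\min\{1/k,\,2/s\}.$$
Lemma 4(c) now gives (4).

Combining (2), (3) and (4),
$$G\le\Delta a+\frac{\Delta}{(n-1)\lambda'}-\pi_i'\delta\le\frac\delta{n-1}.\qquad\square$$

## 4. The ratio is at most 18

Fix any feasible outcome for comparison. Let $A$ and $B$ be the groups served by its two facilities, in either order. Then $|A|,|B|\in\Lambda$. Let $o_j$ be agent $j$'s cost in this outcome, and put $O_A=\sum_{j\in A}o_j$ and $O_B=\sum_{j\in B}o_j$. Agents $j,q$ in the same group satisfy $d(x_j,x_q)\le o_j+o_q$.

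Condition on $p\in A$. Write
$$W_A=\sum_{j\in A}d_j,\qquad W_B=\sum_{j\in B}d_j,\qquad \pi(B)=\sum_{j\in B}\pi_j,\qquad z_+=\max\{z,0\}.$$

Each move in Step 3 adds at most $d_q$ to the total cost. If $q\notin B$, we bound each agent's cost by $d_j$, plus $d_q$ if she is moved to $x_q$. If $q\in B$, we use the provisional cost, plus $d_q$ for every move. The conditional expected total cost is therefore at most
$$W_A+E_1+E_2+E_3+E_4,$$
where
$$\begin{aligned}
E_1&=(1-\pi(B))\,W_B, &
E_2&=\sum_{q\in B}\pi_q\sum_{j\in B}\min\{d_j,d(x_j,x_q)\},\\
E_3&=\sum_{q\in A}\pi_q\,(T(s_q)-s_q)_+\,d_q,\quad &
E_4&=\sum_{q\in B}\pi_q\,|T(s_q)-s_q|\,d_q .
\end{aligned}$$
Terms with $d_q=0$ are zero.

**Claim 1.** $E_1\le W_A+O_B$.

*Proof.* Assume $W_B>0$. If $\lambda W_B\le1$, then $\lambda$ is finite, so $1-\pi(B)=\sum_{j\in A}\pi_j\le\lambda W_A$. Hence $E_1\le W_A$.

Otherwise, since $|B|\ge k$, every $j\in B$ has $\pi_j\ge\min\{d_j/W_B,\,1/|B|\}$. Let $\bar d=W_B/|B|$ be the mean of the $d_j$ over $B$. Then
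$$E_1\le\sum_{j\in B}(d_j-\bar d)_+=\sum_{j\in B}(\bar d-d_j)_+ .$$
Let $R$ be the distance from $x_p$ to the facility serving $B$ in the comparison outcome, so that $|d_j-R|\le o_j$ for $j\in B$. If $\bar d\ge R$, the first sum is at most $O_B$. If $\bar d\le R$, the second is. $\square$

**Claim 2.** $E_2\le3O_B$.

*Proof.* Terms with $j=q$ vanish. Take an unordered pair $\{j,q\}\subseteq B$, labelled so that $d_j\le d_q$, and put $D=d(x_j,x_q)$. If $d_j>0$, then (P2) and $d_q\le d_j+D$ give
$$\pi_q\min\{d_j,D\}\le\pi_j\Big(1+\frac D{d_j}\Big)\min\{d_j,D\}\le2\pi_jD.$$
If $d_j=0$, the left side is zero. So the pair contributes
$$\pi_q\min\{d_j,D\}+\pi_j\min\{d_q,D\}\le3\pi_jD\le3(\pi_qo_j+\pi_jo_q),$$
where the last step uses $\pi_j\le\pi_q$. Summing over pairs gives $E_2\le3\pi(B)O_B\le 3O_B$. $\square$

**Claim 3.** $E_3\le W_A$.

*Proof.* It suffices to show $\pi_q(T(s_q)-s_q)_+\le1$. If $s_q<k$, use $\pi_q\le1/k$. If $s_q$ is promoted, (P3) and Lemma 4(b) give $\pi_qh\le2h/s_q<1$. In all other cases the expression is zero. $\square$

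**Claim 4.** $E_4\le2W_A+6O_B+8\dfrac{|B|}{|A|}O_B$.

*Proof.* Fix $q\in B$ with $d_q>0$. Write $s=s_q$ and $e=|T(s)-s|$, and assume $e>0$.

*Case 1: $s\ge|B|$.* We first show $e\le s-|B|$. If $T(s)<s$, then $T(s)\ge|B|$ because $|B|\in\Lambda$. Otherwise $s$ is promoted, since $s\ge|B|\ge k$. Then $|B|\le s<n-c$ forces $|B|\le c$, and Lemma 4(b) gives $e=h\le s-c\le s-|B|$.

At least $s-|B|$ supporters lie in $A$, and each satisfies $d_q\le2d_j$. Hence $ed_q\le2W_A$. All $q$ in this case together contribute at most $2W_A$.

In the remaining cases $s<|B|$, so at least $|B|-s$ non-supporters lie in $B$. Each such $j$ satisfies
$$d_q\le d_j+d(x_j,x_q)\le2d(x_j,x_q)\le2o_j+2o_q.$$
Averaging over them gives
$$d_q\le2o_q+\frac{2O_B}{|B|-s}. \tag{5}$$

*Case 2: $s<k$.* Here $\pi_qe\le(k-s)/k\le(|B|-s)/|B|\le1$. By (5),
$$\pi_qed_q\le2o_q+2O_B/|B|.$$

*Case 3: $k\le s<|B|$.* Since $e>0$, we have $s\notin\Lambda$, so $c<s<n-c$. It follows that $|B|\ge n-c$ and $|A|\le c$. Also $|B|-s\ge h$, where $h=n-c-s$. We claim that
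$$\pi_qe\le 2e/s\le\min\{2,\,4h/c\}.$$
The first inequality is (P3). For the second, if $s$ is promoted, then $e=h$ and $2h<c<s$. If $s$ is not promoted, then $e=s-c$, and the failure of (1) gives $(s-c)/s\le2h/c$. Now (5) yields
$$\pi_qed_q\le4o_q+8O_B/c\le4o_q+8O_B/|A|.$$

Every $q$ in Case 2 or Case 3 thus contributes at most $4o_q+2O_B/|B|+8O_B/|A|$. Summing over $q\in B$ and adding Case 1 proves the claim. $\square$

By Claims 1–4, the expected total cost conditional on $p\in A$ is at most
$$5W_A+10O_B+8\frac{|B|}{|A|}O_B .$$
As $p$ ranges over $A$, the values $W_A$ sum to at most $\sum_{p,j\in A}(o_p+o_j)=2|A|O_A$. So the conditional expected costs for $p\in A$ sum to at most
$$10|A|(O_A+O_B)+8|B|O_B.$$
The same argument applies with $A$ and $B$ exchanged. Adding the two bounds and dividing by $n$, the expected total cost is at most
$$10(O_A+O_B)+\frac{8\,(|A|O_A+|B|O_B)}{n}\le18\,(O_A+O_B).$$
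Together with Section 3, this proves Theorem 1. $\blacksquare$

## 5. Deterministic mechanisms on the line

In this section, reports are sorted as $x_1\le\dots\le x_n$.

### EEM is not strategyproof

EEM [1] splits the agents at $(x_1+x_n)/2$ into a left set $X_1$ and a right set $X_2$. Suppose $|X_1|\ge|X_2|$, $|X_1|\le c_1$ and $|X_2|>c_2$. Then EEM serves the leftmost $n-c_2$ agents at $x_1$, and the others at $2x_{n-c_2}-x_1$. When $|X_1|<|X_2|$, the roles of the two facilities are switched.

Take capacities $(4,1)$ and locations $(0,0,9,16,20)$. Then $|X_1|=3$ and $|X_2|=2$. The last agent is served at $32$ and pays $12$.

If she reports $17$, the splitting point becomes $8.5$, so $|X_1|=2$ and $|X_2|=3$. The large facility is now placed at $17$ and serves her. She pays $3$, so the lie is profitable.

### A replacement

Keep the notation $c,k$ of Section 2, and assume $n\ge2c+2$. Let $\mu=x_{\lceil n/2\rceil}$. On each side of this median, the sorted list has at least $c$ and at most $\lfloor n/2\rfloor$ entries. For $1\le j\le c+1$, define the nonnegative numbers
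$$L_j=\mu-x_j,\qquad R_j=x_{n+1-j}-\mu .$$

Place the large facility at $\mu$. If $R_k\ge L_k$, say that *the right side wins*, and place the small facility at $\mu+y$, where
$$y=\max\{R_k,\ 2L_k,\ 2R_{c+1}\}.$$
It serves the rightmost $\max\{k,\ \#\{j:x_j>\mu+y/2\}\}$ agents. If $L_k>R_k$, use the mirror image of this rule.

When the right side wins,
$$R_{c+1}\le y/2\le R_k. \tag{6}$$
Hence the small facility serves between $k$ and $c$ agents, so the outcome is feasible. Also, every agent is assigned to a facility nearest to her report, so the mechanism treats equals equally.

The arguments below work for either median and either tie-breaking rule between the sides. We may therefore use reflection symmetry.

### Proof of Theorem 2

**Strategyproofness.** Translate so that the truthful median is $0$. An agent at $0$ pays nothing. Consider an agent at $x>0$ who reports $x'$. Her truthful cost is at most $x$.

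If $x'<0$, the new median $\mu'$ satisfies $x'\le\mu'\le0$. She is assigned to a facility nearest to $x'$, which lies at or to the left of $\mu'$. She does not gain.

If $x'\ge0$, the median and $L_k$ are unchanged. She can gain only if the right side wins and she is served by the small facility at some $y'$ with $0<y'<2x$. Suppose this happens.

Let $z_1\ge z_2\ge\cdots$ be the other reports, and put $z_0=\infty$. Let $P(t)$ be the point of $[z_k,z_{k-1}]$ nearest to $t$. This is the $k$-th largest report when she reports $t$. After the lie she is among the rightmost $c$ agents, so $R'_{c+1}=z_c$. Thus
$$y'=\max\{P(x'),b\},\qquad\text{where } b=\max\{2L_k,2z_c\}.$$
Since $x>y'/2$, we have $x>L_k$ and $x>z_c$. In the truthful profile, therefore, $R_{c+1}=z_c$ and $R_k=P(x)\ge\min\{x,P(x')\}$. So the right side also wins in the truthful profile, with $y=\max\{P(x),b\}$.

This $y$ is the point nearest to $x$ in the interval $[\max\{z_k,b\},\max\{z_{k-1},b\}]$, which contains $y'$. Her truthful cost is thus at most $|x-y|\le|x-y'|$, and she does not gain.

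**Comparison with the optimum.** For either objective, some optimal outcome assigns consecutive agents to each facility [1, Lemma 1]. By symmetry, assume that its small facility serves a rightmost block $S$, with $k\le|S|\le c$. Let $B$ be the remaining block, and again take $\mu=0$.

The points $0$, $-L_k$ and $R_{c+1}$ are locations of agents in $B$. Hence $L_k$ and $R_{c+1}$ are at most $\operatorname{diam}B$. The point $R_k$ is the location of an agent in $S$.

The mechanism has a facility within distance $\operatorname{diam}B$ of the point $R_k$:

* If the left side wins, the facility at $0$ qualifies, since $R_k\le L_k$.
* If the right side wins, then either $y=R_k$, or (6) gives $y-R_k\le y/2=\max\{L_k,R_{c+1}\}$.

Agents are assigned to nearest facilities, so
$$\text{cost}_j\le|x_j|\quad(j\in B),\qquad \text{cost}_j\le\operatorname{diam}S+\operatorname{diam}B\quad(j\in S). \tag{7}$$

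**Maximum cost.** Let $D=\max\{\operatorname{diam}S,\operatorname{diam}B\}$. The optimum is $D/2$, and (7) bounds every cost by $2D$. This gives ratio $4$.

If $c_1\ge n-1$, then $k=1$. Agents in $B$ pay at most $D$. An agent in $S$ lies in $[0,R_1]$. If the left side wins, she pays at most $R_1\le L_1\le D$. If the right side wins with $y=R_1$, she pays at most $\operatorname{diam}S$. Otherwise she lies in $[0,y]$ and pays at most $y/2\le D$. This gives ratio $2$.

**Total cost.** By (7), the total cost is at most
$$\Big(\sum_{j\in B}|x_j|+c\operatorname{diam}B\Big)+c\operatorname{diam}S .$$
The last term is at most $c$ times the optimal cost of $S$.

For the bracket, consider a gap between consecutive agents of $B$. Suppose $t$ agents of $B$ lie on its side away from the median, so that $1\le t\le\lfloor n/2\rfloor$. The bracket counts the length of this gap $t+c$ times. The optimal cost of $B$ counts it $\min\{t,|B|-t\}$ times.

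Put $g=\lceil n/2\rceil-c$. Then $|B|-t\ge g$ and $t\le g+c$, so
$$\frac{t+c}{\min\{t,|B|-t\}}\le\max\Big\{c+1,\ 1+\frac{2c}g\Big\}.$$
If $n\ge2c+3$, then $g\ge2$ and the bound is $c+1$. If $n=2c+2$, then $g=1$ and the bound is $2c+1=n-1$.

**Lower bound.** Put $c+1$ agents at $1$ and the other $n-c-1\ge c+1$ agents at $0$. Serving $c$ agents at $1$ and everyone else at $0$ costs $1$.

In every feasible outcome, the large facility serves an agent from each location. The costs of these two agents sum to at least $1$. If equals are treated equally, the total cost is therefore at least $c+1$. $\blacksquare$

## 6. Any number of facilities

We now prove Theorem 3. The *size* of an axis-parallel box in $\mathbb R^r$ is the sum of its side lengths. On the line, a box is an interval and its size is its length.

**The mechanism.**

1. Choose a capacity-respecting partition of the agents that minimizes the largest size of a group's bounding box. Call this minimum $w$.
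2. Enlarge each nonempty group's box to size exactly $w$.
3. Toss a fair coin. On heads, put each group's facility at the coordinatewise smallest corner of its box. On tails, put it at the opposite corner. Place unused facilities anywhere.

For real numbers $\alpha\le\beta$ and $z$,
$$\tfrac12\big(|z-\alpha|+|z-\beta|\big)=\tfrac12(\beta-\alpha)+\operatorname{dist}(z,[\alpha,\beta]).$$
Summing over coordinates, an agent at $x$ assigned to a box $K$ of size $w$ has expected cost $w/2+\operatorname{dist}(x,K)$. In particular, every truthful agent has expected cost $w/2$.

**Strategyproofness.** Suppose an agent at $x$ misreports, producing the value $w'$, and is assigned to the box $K'$. Enlarging $K'$ to contain $x$ increases its size by $\operatorname{dist}(x,K')$. The same partition is available in the truthful profile, so $w\le w'+\operatorname{dist}(x,K')$. Hence
$$w/2\le w'/2+\operatorname{dist}(x,K'),$$
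and the right side is her expected cost after the lie.

**Total cost.** In any feasible outcome, a group's total cost is at least the size of its bounding box. So the optimal total cost is at least $w$. The mechanism's expected total cost is $nw/2$.

**Maximum cost.** If a feasible outcome has maximum cost $M$, every side of every group's bounding box has length at most $2M$. So $w\le2rM$. Under the mechanism, every agent pays at most $w$ for either result of the coin toss. $\blacksquare$

This mechanism is not claimed to be efficient when $m$ is part of the input. Any mechanism with a finite ratio must find a zero-cost outcome whenever one exists, and deciding whether one exists is NP-hard [1, proof of Theorem 1].

## 7. Open questions

The constant $18$ is not claimed to be optimal. For three or more facilities with arbitrary capacities, it remains open whether the total-cost ratio can be made independent of $n$, and whether deterministic mechanisms can have any finite ratio. For two facilities, it remains open whether the deterministic maximum-cost ratio $4$ can be improved for all capacities.
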